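\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dist}{dist}

\title{A Size Condition for Orientations of Any Prescribed Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Czabarka, Dankelmann and Sz\'ekely [Graphs Combin.\ 37 (2021), 527--544] found the number of edges that forces an orientation of diameter two. They asked for the least size $m(n,d)$ that forces an orientation of diameter at most $d$ in a bridgeless graph of order $n$. We determine $m(n,d)$ for all $d\ge3$ and $n\ge d+500$. It equals $\binom{n-d}{2}+n+2$ if $d\ge5$, as conjectured by Boriboon and Kittipassorn, but it equals $\binom{n-d}{2}+n+1$ if $d\in\{3,4\}$, contrary to their conjecture.
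\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of edges that a graph needs in order to be sure of having an orientation of small diameter. An orientation is {\em strong} if each vertex can reach every other vertex along a directed path. We call a graph {\em bridgeless} if it is connected and has no bridge. By Robbins' Theorem \cite{Rob}, these are exactly the graphs with a strong orientation. The smallest diameter of a strong orientation of such a graph is its {\em oriented diameter}. Chv\'atal and Thomassen \cite{CT} bounded the oriented diameter by a function of the diameter, and they proved that it is NP-hard to compute. For bridgeless graphs of order $n$, Dankelmann, Guo and Surmacs \cite{DGS} obtained the upper bound $n-\Delta+3$ in terms of the maximum degree. Ai, Chen and Feng \cite{ACF} recently obtained the bound $\frac{3n}{\delta+1}+O(1)$ in terms of the minimum degree.

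For $2\le d\le n-2$, let $m(n,d)$ be the least $m$ such that all bridgeless graphs of order $n$ with $m$ or more edges have oriented diameter at most $d$. Settling a conjecture of Koh and Tay \cite{KT}, Cochran, Czabarka, Dankelmann and Sz\'ekely \cite{CCDS} proved that $m(n,2)=\binom n2-n+5$ for $n\ge5$. They left the value of $m(n,d)$ for larger $d$ as an open problem. The closest work on this problem is by Boriboon and Kittipassorn \cite{BK}, who conjectured that
\[ m(n,d)=\binom{n-d}{2}+n+2 . \]
For $d=2$ this is the theorem of \cite{CCDS}. Boriboon and Kittipassorn proved the formula for $d=n-2$ and $n\ge5$, and they proved that it is a lower bound for $d\ge5$. They left open the upper bound for every $d$ with $3\le d\le n-3$, as well as the lower bound for $d\in\{3,4\}$.

Two constructions give the lower bounds that we need. For $d\ge3$, take a complete graph $K_{n-d+1}$ and a cycle of length $d$ that share one vertex $u$. In a strong orientation the cycle is directed, so one of its vertices, say $v$, is at distance $d-1$ to $u$. If $x$ is an in-neighbor of $u$ in the complete graph, then the distance from $v$ to $x$ is at least $d+1$. This graph has $\binom{n-d}{2}+n$ edges, so $m(n,d)\ge\binom{n-d}{2}+n+1$.

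For $d\ge5$, attach to $K_{n-d+1}$ a triangle at a vertex $u$ and a cycle of length $d-2$ at another vertex $w$. In a strong orientation one of the two distances between $u$ and $w$ is at least two, so the diameter is at least $2+2+(d-3)=d+1$. This graph has one more edge than the first, and we recover the bound $m(n,d)\ge\binom{n-d}{2}+n+2$ of \cite{BK}.

Our main result is that both constructions are optimal as soon as $n-d$ is at least an absolute constant. In particular, $d$ is allowed to grow with $n$.

\begin{theorem}\label{theo:main}
Let $d\ge3$ and $n\ge d+500$. Then
\[
m(n,d)=\begin{cases}\binom{n-d}{2}+n+1 & \text{if } d\in\{3,4\},\\[1mm]
\binom{n-d}{2}+n+2 & \text{if } d\ge5.\end{cases}
\]
\end{theorem}

So in this range the conjecture of \cite{BK} is true for $d\ge5$ and false for $d\in\{3,4\}$. We do not determine $m(n,d)$ when $3\le n-d\le499$. However, for all $n$ and $d$ the conjectured number of edges suffices up to an additive constant in the diameter.

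\begin{theorem}\label{theo:all}
Let $2\le d\le n-2$. Every bridgeless graph of order $n$ and size at least $\binom{n-d}{2}+n+2$ has an orientation of diameter at most $d+8$.
\end{theorem}

The proof is organized around the {\em slack} of a graph, the amount by which its oriented diameter falls short of $n-1$. In Section~\ref{sec:slack} we show that slack is superadditive under contraction, and we give conditions under which it is positive. In Section~\ref{sec:size} we build a graph layer by layer and bound its size in terms of its slack, which proves Theorem~\ref{theo:all}. In Section~\ref{sec:core} we deduce that a counterexample to Theorem~\ref{theo:main} contains a set of $n-d+1$ vertices, called a core, that can be oriented with diameter two even when a few directions are prescribed. Section~\ref{sec:many} deals with vertices that have many neighbors in the core. In Section~\ref{sec:proof} we contract the core and finish the proof by shortening the few paths that are still too long.

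\section{Notation}

Graphs are simple. Multigraphs may have parallel edges, but no loops. The order and size of a multigraph $M$ are $n(M)$ and $m(M)$, and $\underline M$ is its underlying graph. We regard $K_1$ as bridgeless. For connected $M$ we write
\[ \mu(M)=m(M)-n(M)+1 \qquad\text{and}\qquad \nu(M)=\mu(\underline M). \]
We identify a directed path with its sequence of vertices, and $\dist(x,y)$ is the distance from $x$ to $y$ in the orientation under discussion. The notation $X\to Y$ means that all edges between $X$ and $Y$ are directed towards $Y$. Edges whose direction is not specified are directed arbitrarily.

If two vertices are joined by at least two edges, then the set of all these edges is a {\em bundle}. If all edges of a bundle have the same direction, then reversing one of them destroys no directed path. We therefore assume throughout that {\em an orientation uses both directions in every bundle}.

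For a nonempty vertex set $U$, the multigraph $M/U$ arises by identifying the vertices of $U$ and deleting loops. In a graph $G$, let $Q(U)$ be the set of vertices outside $U$ with at least two neighbors in $U$. The bundles of $G/U$ join the new vertex to the vertices of $Q(U)$. Hence, if $G$ and the induced subgraph $G[U]$ are connected, then
\begin{equation}\label{eq:mu}
\mu(G)=\mu(G[U])+\nu(G/U)+\sum_{z\in Q(U)}\bigl(|N_G(z)\cap U|-1\bigr).
\end{equation}

A {\em theta graph} is a graph formed by three internally disjoint paths with the same two ends. An {\em ear} of a subgraph $H$ is a path that has two distinct ends in $H$, and no other vertex and no edge in $H$. If $r$ is a cut vertex of $M$, then a {\em side} of $M$ at $r$ is the subgraph induced by $r$ and one component of $M-r$. The sides of a bridgeless multigraph are bridgeless.

\begin{definition}
The {\em slack} $\sigma(M)$ of a bridgeless multigraph $M$ is $n(M)-1$ minus the oriented diameter of $M$. A {\em spanning geodesic} of an orientation is a directed path that contains all vertices and is a shortest path from its first vertex to its last.
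\end{definition}

Thus $\sigma(M)\ge0$, with equality if and only if every strong orientation of $M$ has a spanning geodesic.

\section{Sufficient conditions for positive slack}\label{sec:slack}

We begin with the standard method of lifting an orientation from a contraction (see, for example, \cite[Lemma 2.1]{ACF}), expressed in terms of slack.

\begin{lemma}\label{la:contract}
Let $H$ be a bridgeless subgraph of a bridgeless multigraph $M$. Then every strong orientation of $H$ extends to a strong orientation of $M$, and
\[ \sigma(M)\ge\sigma(H)+\sigma(M/V(H)). \]
Moreover, each vertex of $M$ is incident with at most $\sigma(M)+2$ bundles.
\end{lemma}

\begin{proof}
Every edge cut of $M/V(H)$ is an edge cut of $M$, so $M/V(H)$ is bridgeless. Combine a strong orientation of $H$ with one of $M/V(H)$. A shortest path in $M/V(H)$ visits the new vertex at most once, and this visit can be replaced by a shortest path in $H$. So the combined orientation has diameter at most the sum of the two diameters. Since $n(M)-1=(n(H)-1)+(n(M/V(H))-1)$, the inequality follows. Finally, $q$ bundles at one vertex form a bridgeless subgraph of order $q+1$ and oriented diameter at most two, so $\sigma(M)\ge q-2$.
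\end{proof}

\begin{lemma}\label{la:geodesic}
Let $P=v_0v_1\ldots v_h$, where $h\ge1$, be a spanning geodesic of a strong orientation of $M$.
\begin{enumerate}[{\rm (a)}]
\item If $i<j$, then $v_iv_{i+1}\ldots v_j$ is the only directed $(v_i,v_j)$-path.
\item If $x$ and $y$ are joined by a bundle, then they are consecutive on $P$. If there is also a directed $(y,x)$-path of length at least two, then $x$ precedes $y$.
\item The vertex $v_0$ has only one out-neighbor, and $v_h$ has only one in-neighbor.
\item If $r$ is a cut vertex, then $M$ has exactly two sides at $r$. The path $P$ consists of a spanning geodesic of one side that ends at $r$, followed by a spanning geodesic of the other side that starts at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
No arc leads from $v_i$ to $v_j$ if $j\ge i+2$. So a directed path that leaves $v_l$ by a backward arc cannot later reach a vertex beyond $v_l$. These two remarks give (a), (b) and (c). Part (d) holds because $P$ visits $r$ only once and subpaths of shortest paths are shortest paths.
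\end{proof}

\begin{lemma}\label{la:root}
Let $r$ be a vertex of a bridgeless multigraph $M$.
\begin{enumerate}[{\rm (a)}]
\item If $\nu(M)\ge3$, or if $\underline M$ is a theta graph, then $M$ has a strong orientation in which no spanning geodesic starts or ends at $r$.
\item If $\nu(M)\ge2$, then $M$ has a strong orientation in which no spanning geodesic starts at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sc Case 1:} Some block $F$ of $\underline M$ is neither an edge nor a cycle.

Let $r'$ be the vertex of $F$ closest to $r$, so that all paths between $r$ and $F$ contain $r'$. A cycle of $F$ through $r'$ and one of its ears form a theta graph $T$. Let $T$ consist of the $(a,b)$-paths $R_0,R_1,R_2$. If $r'\notin\{a,b\}$, let $R_0$ be the path that contains $r'$. Otherwise let $r'=a$, and let $R_0$ be a shortest of the three paths. Direct $R_1$ and $R_2$ from $a$ to $b$, direct $R_0$ from $b$ to $a$, and extend this to a strong orientation of $M$.

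There are two directed $(r',b)$-paths. On a spanning geodesic starting at $r$, the vertex $r'$ would precede $b$, contradicting Lemma~\ref{la:geodesic}(a). If $r'\ne a$, then the two directed $(a,r')$-paths similarly rule out a spanning geodesic ending at $r$. If $r'=a$, then both $R_1$ and $R_2$ have inner vertices, so $\dist(v,r')\le n(T)-2$ for all $v\in V(T)$. Hence two vertices of $T$ have the same distance to $r'$, and therefore to $r$. Again no spanning geodesic ends at $r$.

{\sc Case 2:} Every block of $\underline M$ is an edge or a cycle.

Exactly $\nu(M)$ blocks are cycles, and the other blocks correspond to bundles of $M$. Any choice of cyclic directions for the cycles gives a strong orientation of $M$. If $\underline M$ has no Hamiltonian path with end $r$, then we are done. Otherwise the blocks form a chain $F_1,\ldots,F_p$, with distinct vertices $c_0=r\in V(F_1)$ and $c_i\in V(F_i)\cap V(F_{i+1})$ for $1\le i<p$. For $i<p$, every Hamiltonian path with end $r$ covers all of $F_i$ between $c_{i-1}$ and $c_i$.

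If $i<p$ and $F_i$ is a cycle, then one of its two $(c_{i-1},c_i)$-paths misses a vertex of $F_i$. Directing this path towards $c_i$ rules out spanning geodesics that start at $r$. Directing it towards $c_{i-1}$ rules out those that end at $r$. There are at least $\nu(M)-1$ such cycles, so (a) and (b) follow.
\end{proof}

For graphs, the next lemma is due to Boriboon and Kittipassorn \cite[Theorem 2]{BK}. We include a short proof. Its second half extends their argument about the chords of a Hamiltonian cycle.

\begin{lemma}\label{la:zero}
If $M$ is a bridgeless multigraph with $\sigma(M)=0$, then $\nu(M)\le3$.
\end{lemma}

\begin{proof}
Suppose that $\nu(M)\ge4$. If $M$ has a cut vertex $r$, then it has exactly two sides $M_1,M_2$ at $r$, and $\nu(M_1)+\nu(M_2)\ge4$. So Lemma~\ref{la:root}(a) applies to one side, or Lemma~\ref{la:root}(b) applies to both. By Lemma~\ref{la:geodesic}(d) we obtain a strong orientation of $M$ without a spanning geodesic, a contradiction. Hence $\underline M$ is $2$-connected. By Lemmata~\ref{la:contract} and~\ref{la:geodesic}(a),
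\begin{quote}
$(*)$ no strong orientation of a subgraph of $\underline M$ contains both two directed $(x,y)$-paths and two directed $(y,x)$-paths, for any vertices $x,y$.
\end{quote}

Let $E_1,E_2$ be distinct, internally disjoint ears of a cycle $Z$ of $\underline M$, and let $x,y$ be the ends of $E_1$. We claim that the ears {\em cross}, that is, their four ends are distinct and alternate on $Z$. If not, then we can orient $Z$ cyclically so that both ends of $E_2$ lie on its directed $(y,x)$-path. Directing $E_2$ parallel to this path and $E_1$ from $x$ to $y$ contradicts $(*)$.

Now take a theta graph in $\underline M$ and an ear of it. The ends of the ear lie on a cycle formed by two paths of the theta graph, and the ear crosses the third path. So $\underline M$ contains a subdivision $K$ of $K_4$. As $\mu(K)=3$, the subgraph $K$ has an ear. Any two edges of $K_4$ lie on a common $4$-cycle, so the ends of this ear lie on a cycle $Z$ of $K$ through all four branch vertices. Thus $Z$ has three pairwise crossing ears. Label their ends $x_1,\ldots,x_6$ in cyclic order, so that the ears join $x_i$ to $x_{i+3}$. Orient $Z$ in this order, and direct the ears from $x_1$ to $x_4$, from $x_5$ to $x_2$, and from $x_3$ to $x_6$. There are two directed $(x_1,x_4)$-paths. There are also two directed $(x_4,x_1)$-paths, one along $Z$ and one through $x_5,x_2,x_3,x_6$. This contradicts $(*)$.
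\end{proof}

\section{Bounding the size in terms of the slack}\label{sec:size}

In this section we show that a graph of slack $\sigma$ has a set of at most $\sigma$ vertices whose edges account for all of $\mu$, apart from a term that is linear in $\sigma$.

\begin{lemma}\label{la:layers}
Let $G$ be a bridgeless graph with slack $\sigma$. Then
\begin{enumerate}[{\rm (a)}]
\item $\mu(G)\le m(G[S])+18\sigma+3$ for some set $S$ of at most $\sigma$ vertices, and
\item $\mu(G)\le\binom{\sigma+10}{2}+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct sets $V_0\subset V_1\subset\cdots\subset V_N=V(G)$ such that each $G_i=G[V_i]$ is bridgeless, together with subsets $S_i$ of the layers $L_i=V_i\setminus V_{i-1}$. Let $V_0$ consist of one vertex, and let $S_0=\emptyset$. Given $V_{i-1}\ne V(G)$, we take one of two steps.
\begin{enumerate}[(i)]
\item If $Q(V_{i-1})\ne\emptyset$, let $L_i=Q(V_{i-1})$, and let $S_i$ consist of any $\max(|L_i|-2,0)$ vertices of $L_i$.
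\item Otherwise $G/V_{i-1}$ is a simple bridgeless graph. Let $Z$ be a shortest cycle through its new vertex, let $L_i$ consist of the other vertices of $Z$, and let $S_i=\emptyset$.
\end{enumerate}
In step (ii), the minimality of $Z$ implies that $Z$ has no chord and that no vertex outside $Z$ has four neighbors on $Z$. After step (i), a vertex outside $V_i$ has at most one neighbor in $V_{i-1}$. Hence, for all $i$,
\begin{equation}\label{eq:three}
\text{each vertex outside $V_i$ has at most three neighbors in $V_i\setminus S_i$.}
\end{equation}

Let $x_i=|S_i|$, and let $e_i$ be the number of edges with one end in $S_i$ and the other in $S_{i-1}\cup S_i$. We claim that
\begin{equation}\label{eq:step}
\mu(G_i)-\mu(G_{i-1})\le e_i+4x_i+2x_{i-1}+5 .
\end{equation}
In step (ii) the left side equals $1$. In step (i), consider the new edges not counted by $e_i$. At most $2x_i+1$ of them lie inside $L_i$, at most $2x_{i-1}$ join $L_i\setminus S_i$ to $S_{i-1}$, and at most $3|L_i|$ join $L_i$ to $V_{i-1}\setminus S_{i-1}$. Subtracting the number $|L_i|$ of new vertices and using $|L_i|\le x_i+2$, we obtain \eqref{eq:step}.

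Next, let $a\le b$ and $\sigma(G_b/V_a)=0$. Then $\nu(G_b/V_a)\le3$ by Lemma~\ref{la:zero}. By Lemma~\ref{la:contract} and \eqref{eq:three}, $G_b/V_a$ has at most two bundles, each with at most $x_a+3$ edges. It has no bundle if $a=0$. So \eqref{eq:mu} gives
\begin{equation}\label{eq:run}
\mu(G_b)-\mu(G_a)\le\begin{cases}3&\text{if } a=0,\\ 2x_a+7&\text{if } a>0.\end{cases}
\end{equation}

Put $i_0=0$. As long as possible, let $i_h$ be the least $i>i_{h-1}$ with $\sigma(G_i/V_{i_{h-1}})\ge1$, and denote this slack by $y_h$. Let $i_p$ be the last index so defined. By Lemma~\ref{la:contract},
\[ p\le y_1+\cdots+y_p\le\sigma . \]
The same lemma gives $\sigma(G_i/V_a)\ge\sigma(G_i/V_{i-1})\ge x_i$ whenever $a<i$. Therefore $x_{i_h}\le y_h$ for $1\le h\le p$, and all other $x_i$ are zero. In particular, $S=\bigcup_iS_i$ has at most $\sigma$ vertices.

If $p=0$, then $\mu(G)\le3$ by \eqref{eq:run}, and the lemma holds. So let $p\ge1$. For $a=i_{h-1}$ and $b=i_h$ we have
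\[ \mu(G_b)-\mu(G_a)\le e_b+4x_b+2x_a+12, \]
where $12$ can be replaced by $8$ if $h=1$. Indeed, if $b=a+1$, then this follows from \eqref{eq:step}. If $b>a+1$, then $x_{b-1}=0$, and we add \eqref{eq:run} for the pair $a,b-1$ to \eqref{eq:step} for $i=b$. Also $\mu(G)-\mu(G_{i_p})\le2x_{i_p}+7$ by \eqref{eq:run}. Summation yields
\begin{equation}\label{eq:total}
\mu(G)\le\sum_{h=1}^pe_{i_h}+6\sigma+12p+3 .
\end{equation}
Since $\sum_he_{i_h}\le m(G[S])$ and $p\le\sigma$, this proves (a).

With $y_0=0$ we have $e_{i_h}\le\binom{y_h}{2}+y_{h-1}y_h$. There are $\binom{p-1}{2}$ pairs of non-consecutive indices in $\{1,\ldots,p\}$, and $y_1,\ldots,y_p$ are positive, so $\sum_he_{i_h}\le\binom\sigma2-\binom{p-1}{2}$. As $8p-\binom{p-1}{2}\le44$ for all integers $p\ge1$, and $4p\le4\sigma$, inequality \eqref{eq:total} gives $\mu(G)\le\binom\sigma2+10\sigma+47$. This is (b).
\end{proof}

\begin{corollary}\label{cor:multi}
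If $M$ is a bridgeless multigraph with $\sigma(M)\le b$, then $\nu(M)\le\binom b2+18b+3$.
\end{corollary}

\begin{proof}
Contract the bundles that correspond to bridges of $\underline M$, and then pass to the underlying graph. The result is a bridgeless graph $G$ with $\mu(G)=\nu(M)$, and $\sigma(G)\le b$ by Lemma~\ref{la:contract}. Now apply Lemma~\ref{la:layers}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:all}]
The given graph $G$ satisfies $\mu(G)\ge\binom{n-d}{2}+3$. By Lemma~\ref{la:layers}(b) we have $\sigma(G)+10\ge n-d+1$. So the oriented diameter $n-1-\sigma(G)$ is at most $d+8$.
\end{proof}

\section{Properties of a counterexample}\label{sec:core}

The lower bounds of Theorem~\ref{theo:main} were proved in the introduction. For the rest of the proof, let $G$ be a counterexample of order $n$ to the upper bound, and let $k=n-d\ge500$. Thus $G$ is bridgeless and
\begin{equation}\label{eq:counter}
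\sigma(G)\le k-2,\qquad
\mu(G)\ge\begin{cases}\binom k2+2&\text{if } d\in\{3,4\},\\[1mm] \binom k2+3&\text{if } d\ge5.\end{cases}
\end{equation}
By Lemma~\ref{la:contract}, no bridgeless subgraph of $G$ has slack $k-1$ or more.

\begin{definition}
A {\em core} is a set $C\subseteq V(G)$ with $2\le|C|\le k+1$ such that any two vertices of $C$ have at least $k/10$ common neighbors in $C$.
\end{definition}

We orient cores at random, as Czabarka, Dankelmann and Sz\'ekely \cite{CDS} did for graphs of large minimum degree.

\begin{lemma}\label{la:random}
Let $R$ be obtained from a core by removing at most two vertices. Any choice of directions for at most four edges of $G[R]$ extends to an orientation of $G[R]$ of diameter two.
\end{lemma}

\begin{proof}
Direct the other edges independently and uniformly at random. Distinct vertices $x,y\in R$ are joined in $G[R]$ by at least $k/10-6$ edge-disjoint paths of length two that avoid the prescribed edges. Each of them is directed from $x$ to $y$ with probability $1/4$. So the diameter exceeds two with probability at most $(k+1)^2(3/4)^{k/10-6}$. This expression is less than $0.8$ for $k=500$, and it is decreasing for $k\ge500$.
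\end{proof}

\begin{lemma}\label{la:W}
For some $t\in\{0,1,2\}$ there is a set $W$ of $k+1+t$ vertices of $G$ that contains at most $tk+214-62t$ non-adjacent pairs.
\end{lemma}

\begin{proof}
Enlarge the set $S$ of Lemma~\ref{la:layers}(a) to exactly $k-2$ vertices. By \eqref{eq:counter}, the number of non-adjacent pairs in $S$ is at most
\[ \binom{k-2}{2}-\binom k2-2+18(k-2)+3=16k-32 . \]
As long as some vertex of the current set has at least $2k/5$ non-neighbors in it, remove such a vertex. At most $39$ vertices are removed, so the remaining set $C_0$ has at least $k-41$ vertices. Any two of them have at least $k-43-4k/5\ge k/10$ common neighbors in $C_0$. Hence $C_0$ is a core.

Let $W=C_0\cup Q(C_0)$ and $b=k+3-|W|$. Orient $G[C_0]$ with diameter two, and give each vertex of $Q(C_0)$ an in-neighbor and an out-neighbor in $C_0$. This orientation of $G[W]$ has diameter at most four, so $\sigma(G[W])\ge|W|-5$. By Lemma~\ref{la:contract} we get $0\le\sigma(G/W)\le b$. Since $b+|Q(C_0)|=k+3-|C_0|\le44$, both $b$ and $|Q(C_0)|$ are at most $44$. A vertex outside $W$ therefore has at most $45$ neighbors in $W$, and $|Q(W)|\le b+2$ by Lemma~\ref{la:contract}. Now \eqref{eq:mu}, \eqref{eq:counter} and Corollary~\ref{cor:multi} give
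\begin{equation}\label{eq:W}
\mu(G[W])\ge\mu(G)-\binom b2-18b-3-44(b+2)\ge\binom k2-\binom b2-62b-89 .
\end{equation}

Suppose that $b\ge3$. Since $k+2-b\ge458$, we have
\[ \mu(G[W])\le\binom{k+2-b}{2}\le\binom k2-458(b-2). \]
As $\binom b2\le22b$, comparison with \eqref{eq:W} gives $458(b-2)\le84b+89$, which is false for $b\ge3$.

Hence $t=2-b\in\{0,1,2\}$ and $|W|=k+1+t$. By \eqref{eq:W}, the number of non-adjacent pairs in $W$ is
\[ \binom{k+t}{2}-\mu(G[W])\le tk+\binom t2+\binom b2+62b+89\le tk+214-62t. \qedhere \]
\end{proof}

\begin{lemma}\label{la:core}
The graph $G$ has a core with $k+1$ vertices.
\end{lemma}

\begin{proof}
Let $W$ and $t$ be as in Lemma~\ref{la:W}. Call a pair of vertices of $W$ {\em weak} if they have fewer than $k/10+2$ common neighbors in $W$. If some $t$ vertices of $W$ meet all weak pairs, then removing them leaves the required core. Suppose that there are no such vertices.

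Then there is a family $\mathcal P$ of $\ell\le2^{t+1}-1$ weak pairs such that no $t$ vertices meet all pairs in $\mathcal P$. This holds for arbitrary families of pairs, by induction on $t$. For $t=0$ take any one pair. For $t>0$ take a pair $\{u,v\}$, and apply the induction hypothesis to the pairs avoiding $u$ and to the pairs avoiding $v$.

Let $T$ be the union of the pairs in $\mathcal P$, and let $w\in W\setminus T$. Take the non-neighbors of $w$ in $T$, together with one vertex from each pair in $\mathcal P$ that lies in $N_G(w)$. These vertices meet all pairs in $\mathcal P$, so there are at least $t+1$ of them. Summing over $w$, we see that $W$ contains at least
\[ (t+1)(k+1+t-2\ell)-\ell\,(k/10+2) \]
non-adjacent pairs. For $t=0,1,2$ this is at least $0.9k-3$, $1.7k-14$ and $2.3k-47$, respectively. The upper bounds of Lemma~\ref{la:W} are $214$, $k+152$ and $2k+90$. Since $k\ge500$, each case gives a contradiction.
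\end{proof}

\section{On vertices with many neighbors in the core}\label{sec:many}

We now fix a core $C$ with $|C|=k+1$. Let $B$ be the complement of $G[C]$, and let $f=m(B)$. As in \cite{CCDS}, it is useful to look at the components of the complement.

\begin{lemma}\label{la:many}
Let $z\notin C$ be a vertex with at least $f+2$ neighbors in $C$.
\begin{enumerate}[{\rm (a)}]
\item $G[C\cup\{z\}]$ has an orientation with $\dist(z,x)\le2$ and $\dist(x,z)\le2$ for all $x\in C$.
\item $G$ has no path of length at least two from a vertex of $C$ to $z$ whose inner vertices all lie outside $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=N_G(z)\cap C$. For (b), suppose that $P$ is such a path, of length $\ell\ge2$, from $u\in C$ to $z$. Direct $P$ towards $z$. We will orient the rest of $G'=G[C\cup\{z\}]\cup P$ so that, for all $x,x'\in C\cup\{z\}$,
\begin{equation}\label{eq:goal}
\dist(z,x)\le2,\qquad \dist(x,u)\le2,\qquad \dist(x,x')\le\ell+1 .
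\end{equation}
Then each inner vertex of $P$ is at distance at most $\ell+1$ to and from each vertex of $C$. Moreover, $P$ lies on a closed directed walk of length at most $\ell+2$. So $G'$, which has order $k+1+\ell$, has oriented diameter at most $\ell+1$. This gives $\sigma(G')\ge k-1$, a contradiction.

{\sc Case 1:} For some $t\in A$, the set $A\setminus\{t\}$ lies in one component of $B$.

Since $f\le|A|-2$, this component has vertex set $A\setminus\{t\}$ and contains all edges of $B$. So each vertex of $(C\setminus A)\cup\{t\}$ is adjacent in $G$ to all other vertices of $C$. Choose $a\in A\setminus\{t\}$ and let $R=C\setminus\{a,t\}$. Orient $G[R]$ with diameter two by Lemma~\ref{la:random}, and let
\[ z\to A\setminus\{t\},\qquad a\to C\setminus\{a\},\qquad C\setminus\{t\}\to t,\qquad t\to z . \]
This proves (a).

For (b) we may choose $a\ne u$, because if $|A|=2$, then either vertex of $A$ can serve as $t$. If $u\ne t$, reverse the edge $ut$, so that $t\to u$. The first two inequalities of \eqref{eq:goal} now hold. Every $x\in C$ reaches $z$ in at most $\ell$ steps, through $t$ or along $P$, and so $\dist(x,a)\le\ell+1$. We have $\dist(x,t)\le2$, since every vertex of $R$ has an out-neighbor in $R$. Finally, $\dist(t,x)\le3$ by way of $z$, and $\dist(a,x)\le3$ since $a$ has an out-neighbor in $R$. So \eqref{eq:goal} holds.

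{\sc Case 2:} For every $t\in A$, the set $A\setminus\{t\}$ meets at least two components of $B$.

Then $|A|\ge3$. Call a pair of vertices of $A$ {\em split} if they lie in different components of $B$. A split pair is a dominating set of $G[C]$. Every vertex of $A$ is in some split pair, and no vertex is in all of them. So either there are two disjoint split pairs, or $|A|=3$ and all three pairs are split. In the latter case $f\le1$, so some vertex of $A$ is isolated in $B$ and dominates $G[C]$ by itself. In both cases $A$ contains disjoint dominating sets $A^+$ and $A^-$ of $G[C]$. The directions
\[ z\to A^+,\qquad A^+\to C\setminus A^+,\qquad C\setminus A^-\to A^-,\qquad A^-\to z \]
are consistent and prove (a).

For (b) we use a different orientation. Choose a split pair $\{a_1,a_2\}$ that avoids $u$, and a vertex $t\in A\setminus\{a_1,a_2\}$. Let $R=C\setminus\{a_1,a_2\}$, and let $c_1,c_2\in R\setminus\{u,t\}$ be distinct common neighbors of $a_1$ and $a_2$. Orient $t\to z$, $z\to\{a_1,a_2\}$, $c_1\to a_1$ and $c_2\to a_2$, and direct all other edges between $\{a_1,a_2\}$ and $R$ towards $R$. For each $i\in\{1,2\}$ and $v\in\{u,t\}$, choose a common neighbor $w\in R\setminus\{c_1,c_2,u,t\}$ of $a_i$ and $v$, and prescribe $w\to v$. By Lemma~\ref{la:random}, these at most four directions extend to an orientation of $G[R]$ of diameter two.

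Every vertex of $R$ is an out-neighbor of $a_1$ or $a_2$, so $\dist(z,x)\le2$ for all $x\in C$. Every $x\in C$ has distance at most two to $u$ and to $t$, and hence at most three to $z$. For $x\in R$ we have $\dist(x,a_i)\le3$ by way of $c_i$, and $\dist(a_i,x)\le3$ by way of $c_{3-i}$. Finally, $a_1c_2a_2$ and $a_2c_1a_1$ are directed paths. So \eqref{eq:goal} holds.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $M=G/C$, and let $r$ be its new vertex. Then $n(M)=d$. By Lemma~\ref{la:random} we have $\sigma(G[C])=k-2$, so $\sigma(M)=0$ by Lemma~\ref{la:contract}. For a neighbor $x$ of $r$ let $A_x=N_G(x)\cap C$. Put
\[ Q=Q(C),\qquad \nu=\nu(M),\qquad s=\sum_{z\in Q}(|A_z|-1). \]
Lemmata~\ref{la:contract} and~\ref{la:zero} give $|Q|\le2$ and $\nu\le3$. By \eqref{eq:mu} we have $\mu(G)=\binom k2-f+\nu+s$, so \eqref{eq:counter} yields
\begin{equation}\label{eq:f}
f\le s+\nu-2\quad\text{if } d\in\{3,4\},\qquad\quad f\le s+\nu-3\quad\text{if } d\ge5 .
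\end{equation}

\begin{definition}
Let $H$ be a bridgeless subgraph of $M$, of order at least two, that contains $r$ and all bundles of $M$. A strong orientation of $H$ is {\em admissible} if none of its spanning geodesics starts or ends at $r$. A {\em passage} of the orientation is an ordered pair $(x,y)$ such that $xry$ is a subpath of one of its spanning geodesics. Two vertices of $C$ are {\em linked} if they are equal or adjacent in $G$.
\end{definition}

By Lemma~\ref{la:geodesic}(b), every vertex of $Q$ belongs to every passage.

\begin{lemma}\label{la:passage}
Let $D$ be an admissible orientation of a subgraph $H$ of $M$. Then none of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $D$ has no passage, or it has exactly one passage $(x,y)$ and some vertex of $A_x$ is linked to some vertex of $A_y$.
\item $f\le s$, and $D$ has at most one passage.
\item $f\le s-1$, and $D$ has exactly two passages $(x,z)$ and $(z,x')$, where $z\in Q$.
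\item $f=s=0$, and $r$ has degree three in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em route} for a passage $(x,y)$ is an $(x,y)$-path in $G$ of length two or three whose inner vertices lie in $C$. We direct it from $x$ to $y$. On an edge of $H$ that is not in a bundle, this direction agrees with $D$. In each case we show that there are at most two passages, and we choose a route for each. We do this so that no edge receives two different directions and no two edges of a bundle receive the same direction.

In case (i), the linked vertices give a route.

In case (ii), let $(x,y)$ be a passage. Since $Q\subseteq\{x,y\}$, we have $f\le s=|A_x|+|A_y|-2<|A_x||A_y|$. If no vertex of $A_x$ were linked to a vertex of $A_y$, then these sets would be disjoint and $f\ge|A_x||A_y|$. So we are in case (i).

In case (iii), suppose first that $Q=\{z\}$. Let $A_x=\{u\}$ and $A_{x'}=\{u'\}$. As $f\le|A_z|-2$, each of $u,u'$ is linked to at least two vertices of $A_z$. So there are distinct $a,a'\in A_z$ linked to $u,u'$, respectively.

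If instead $|Q|=2$, then $x=x'\in Q$. We claim that there are distinct $u,u'\in A_x$ and distinct $a,a'\in A_z$ such that $u$ is linked to $a$ and $u'$ to $a'$. Form a bipartite graph on disjoint copies of $A_x$ and $A_z$ whose edges are the linked pairs. If the claim fails, then this graph has no two disjoint edges, so some vertex $c$ meets all its edges. By symmetry we may assume that $c$ is in the copy of $A_x$. Then no vertex of $A_x\setminus\{c\}$ is linked to a vertex of $A_z$. Hence $f\ge(|A_x|-1)|A_z|\ge|A_x|+|A_z|-2=s$, a contradiction.

In either situation we use the routes $x,u,a,z$ and $z,a',u',x'$, where a repeated vertex is taken once. They are as required because $a\ne a'$, and $u\ne u'$ if $|Q|=2$.

In case (iv), $G[C]$ is complete and $H$ is simple. Up to symmetry, $r$ has just one in-neighbor $x$, say with $A_x=\{u\}$. There are at most two passages, and each has a route. Any edge of $G[C]$ on these routes is directed away from $u$, so there is no conflict.

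Now redistribute the directions within each bundle so that $D$ agrees with the routes and still uses both directions. This does not change the directed paths of $D$. By Lemma~\ref{la:random}, $G[C]$ has an orientation of diameter two that agrees with the routes. We have thus oriented the subgraph $G'$ of $G$ formed by $G[C]$ and the edges of $H$. It has order $k+n(H)$.

Given two vertices of $G'$, take a shortest path $P$ between their images in $D$. If $P$ is not spanning, then its length is at most $n(H)-2$, and replacing $r$ by a path in $G[C]$ adds at most two arcs. If $P$ is spanning, then its length is $n(H)-1$ and it contains $xry$ for some passage $(x,y)$. Replacing $xry$ by the route adds at most one arc. So $G'$ has oriented diameter at most $n(H)$. This gives $\sigma(G')\ge k-1$, a contradiction.
\end{proof}

It remains to show that $M$ always contains one of the configurations excluded by Lemma~\ref{la:passage}, unless Lemma~\ref{la:many} applies.

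\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first rule out $\underline M=K_4$. Suppose that $\underline M=K_4$ and $z\in Q$. Orient cyclically the $4$-cycle that avoids the edge $rz$. There are then directed paths of length two from $r$ to $z$ and from $z$ to $r$. By Lemma~\ref{la:geodesic}(b) there is no spanning geodesic, contradicting $\sigma(M)=0$. If $\underline M=K_4$ and $Q=\emptyset$, then $f\le1$ by \eqref{eq:f}. So two of the three edges at $r$ have linked ends in $C$. Deleting the third edge leaves a theta graph, which has an admissible orientation by Lemma~\ref{la:root}(a). As $r$ has degree two in it, there is at most one passage. This contradicts Lemma~\ref{la:passage}(i).

Hence $\underline M\ne K_4$. So if $d\le4$, then $\nu\le2$, with equality only if $\underline M$ is the theta graph $K_4-e$. Call $M$ {\em rich} if $\nu=3$ or $\underline M=K_4-e$. By \eqref{eq:f},
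\begin{equation}\label{eq:rich}
f\le s,\qquad\text{and}\qquad f\le s-1\ \text{ unless $M$ is rich.}
\end{equation}
In particular, $Q\ne\emptyset$ unless $M$ is rich. Moreover, by Lemma~\ref{la:passage}(ii),
\begin{equation}\label{eq:two}
\text{every admissible orientation has at least two passages.}
\end{equation}

{\sc Case 1:} $M-r$ is disconnected.

By Lemma~\ref{la:geodesic}(d), $M$ has exactly two sides $M_1,M_2$ at $r$, and every strong orientation of $M$ is admissible. If a spanning geodesic runs from $M_1$ to $M_2$, then Lemma~\ref{la:geodesic}(c) shows that $r$ has only one in-neighbor in $M_1$ and only one out-neighbor in $M_2$. So there is at most one passage from $M_1$ to $M_2$, and likewise at most one from $M_2$ to $M_1$.

If $M$ is rich, then $\nu=3$, as $K_4-e$ has no cut vertex. So we may assume that $\nu(M_2)\ge2$. Orient $M_2$ as in Lemma~\ref{la:root}(b), and orient $M_1$ strongly. Then there is no passage from $M_1$ to $M_2$, contradicting \eqref{eq:two}.

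If $M$ is not rich, take $z\in Q$ and any strong orientation of $M$. By \eqref{eq:two} there is one passage in each direction. Both contain $z$, so they have the form $(x,z)$ and $(z,x')$. In view of \eqref{eq:rich}, this contradicts Lemma~\ref{la:passage}(iii).

{\sc Case 2:} $M-r$ is connected and $|Q|=2$.

Let $Q=\{y,z\}$. Let $H$ consist of the two bundles and a $(z,y)$-path in $M-r$, which we direct towards $y$. On any spanning geodesic both $y$ and $z$ are next to $r$, so this orientation is admissible. There is a directed $(r,y)$-path through $z$, so $y$ precedes $r$ by Lemma~\ref{la:geodesic}(b). Thus $(y,z)$ is the only possible passage, contradicting \eqref{eq:two}.

{\sc Case 3:} $M-r$ is connected, $|Q|\le1$, and $r$ has at least three neighbors.

Choose distinct neighbors $x,y,z$ of $r$ with $Q\subseteq\{z\}$. In $M-r$ take an $(x,z)$-path $P_1$ and a shortest path $P_2$, possibly of length zero, from $V(P_1)$ to $y$. Let $H$ consist of $P_1$, $P_2$ and all edges between $r$ and $\{x,y,z\}$. Then $\underline H$ is a theta graph in which $r$ has degree three.

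If $Q=\emptyset$, then $f=s=0$ by \eqref{eq:rich}. The orientation of $H$ given by Lemma~\ref{la:root}(a) then contradicts Lemma~\ref{la:passage}(iv).

If $Q=\{z\}$, direct $P_1$ towards $z$ and $P_2$ towards $y$, and let $r\to x$ and $y\to r$. This orientation of $H$ is strong. The in-neighbors of $r$ are $y$ and $z$, and its out-neighbors are $x$ and $z$, so the orientation is admissible by Lemma~\ref{la:geodesic}(c). There is a directed $(r,z)$-path through $x$, so $z$ immediately precedes $r$ on any spanning geodesic. Thus $(z,x)$ is the only possible passage, contradicting \eqref{eq:two}.

{\sc Case 4:} $M-r$ is connected, $|Q|\le1$, and $r$ has at most two neighbors.

Suppose that $M$ is rich. Then it has an admissible orientation by Lemma~\ref{la:root}(a). A passage consists of two neighbors of $r$. At least one of them is joined to $r$ by a single edge, and the direction of that edge determines the passage. This contradicts \eqref{eq:two}.

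So $M$ is not rich, and \eqref{eq:rich} gives $Q=\{z\}$ with $|A_z|\ge f+2$. Since $M-r$ is connected, Lemma~\ref{la:many}(b) shows that $z$ is the only neighbor of $r$. Hence $G-C$ is a bridgeless graph. Its order $d-1$ is at least two, and therefore at least three, so $d\ge4$. Combine a strong orientation of $G-C$, which has diameter at most $d-2$, with the orientation of $G[C\cup\{z\}]$ from Lemma~\ref{la:many}(a). The resulting orientation of $G$ has diameter at most $\max(4,(d-2)+2)=d$. So $G$ is not a counterexample, and the proof is complete.
\end{proof}

\section{Open Problem}

The value of $m(n,d)$ remains open for $d\ge3$ and $3\le n-d\le499$. We made no effort to optimize the constant $500$. For $d\in\{3,4\}$ some restriction on $n$ is needed in Theorem~\ref{theo:main}, because $m(5,3)=8$ and $m(6,4)=9$ by \cite{BK}. From which order on does the formula for these two values of $d$ hold? For $d\ge5$, can the restriction be dropped altogether, as the conjecture of Boriboon and Kittipassorn predicts?

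\end{document}
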